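\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\div}{\operatorname{div}}
\allowdisplaybreaks

\title[The local limit of the fuzzy Landau equation]{The local limit of the fuzzy Landau equation\\ with soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the localization problem for the fuzzy Landau equation on the torus, for all soft potentials including the Coulomb one. For data of finite mass, energy and entropy, arbitrary H-solutions converge strongly, along a subsequence and on any time interval, to a renormalized solution with defect measure of the inhomogeneous Landau equation. If the latter has a classical solution with polynomial decay, the whole family converges to it at second order in the interaction range, and this order is optimal.
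\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the nonlocal-to-local limit for the Landau equation with delocalized collisions. We show that the delocalized model does approximate the classical one, for large data and in the presence of the Coulomb singularity, and we determine the size of the error.

The Landau equation is the basic collisional model of plasma physics. For a density $f=f(t,x,v)$ of particles with position $x\in\T^3$ and velocity $v\in\R^3$, it reads
\begin{equation}\label{eq:L}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0,
\end{equation}
where
\begin{align*}
Q(g,f)&=\div_v\int_{\R^3}a(v-v_*)\big(g(v_*)\nabla f(v)-f(v)\nabla g(v_*)\big)\dd v_*,\\
a(z)&=|z|^\gamma\big(|z|^2I-z\otimes z\big).
\end{align*}
Coulomb interactions correspond to $\gamma=-3$. Classical solutions exist for short times \cite{HST}, and for all times near equilibrium \cite{Guo,SG}. For general data, the physical bounds do not make $Q(f,f)$ a distribution, because it is quadratic and local in $x$. The global theory, due to Lions \cite{Lions} and Villani \cite{V96} (see also \cite{AV}), uses the renormalization of DiPerna and Lions \cite{DL} and allows a defect measure.

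An alternative, going back to Morgenstern \cite{Mor} and Povzner \cite{Pov}, is to let particles collide at a distance. For a probability kernel $\kappa_\ep$ on $\T^3$, this gives the \emph{fuzzy Landau equation}
\begin{equation}\label{eq:NL}
\partial_tf_\ep+v\cdot\nabla_xf_\ep=Q(\kappa_\ep*_xf_\ep,f_\ep),\qquad f_\ep(0)=f_{0,\ep}.
\end{equation}
Duong and He \cite{DH} studied its variational structure, its solvability and its derivation as a grazing limit. Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ} constructed global smooth solutions for moderately soft potentials, and Caja-Lopez \cite{CL} proved uniqueness of bounded solutions.

These works keep the spatial kernel fixed. The relevance of \eqref{eq:NL} to plasma physics depends on what happens as $\kappa_\ep\to\delta_0$. For the Boltzmann equation with angular cutoff, the corresponding limit was established by Arkeryd and Cercignani \cite{AC} for the Enskog model, and by Erbar and He \cite{EH} for the fuzzy model. The latter is the closest precedent of our work. To the best of our knowledge, no such theorem has been published for \eqref{eq:NL}, for any $\gamma$.

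The main obstacle is that bounds uniform in $\ep$ are available only after renormalization. With angular cutoff, the delocalized collision operator is an integrable function, so renormalization is immediate. The Landau operator is a diffusion with unbounded and anisotropic coefficients, and the entropy inequality only gives weak solutions, the H-solutions of Villani \cite{V98}. It is not clear that these obey a chain rule.

We obtain three results. Theorem~\ref{thm1} states that H-solutions of \eqref{eq:NL} exist and that all of them are renormalized, without defect. Theorem~\ref{thm2} gives their convergence for large data. Theorem~\ref{thm3} gives an error of order $\ep^2$ when the limit is classical, with no further assumption on $f_\ep$. We do not treat $\gamma\ge0$, and we do not remove the defect measure from the large-data limit.

Several ingredients are borrowed. The expression of the entropy dissipation through rotation fields appears in \cite{GS}, and their commutation with radial mollifiers is used in \cite{CDDW}. Lemma~\ref{lem:D} is a local two-species version of the estimate of Desvillettes \cite{Des}. Section~\ref{sec:limit} follows the compactness scheme of \cite{Lions,V96}. Comparing a renormalized solution with a strong one through a truncated functional is an idea used by Fischer \cite{Fis} for reaction-diffusion systems.

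Section~\ref{sec:main} lists the assumptions and the statements, and Section~\ref{sec:prelim} gathers the tools. The nonlocal equation is analyzed in Section~\ref{sec:NL}, and its limit in Section~\ref{sec:limit}. Section~\ref{sec:rate} proves the error estimate and its optimality. Section~\ref{sec:con} closes the paper.

\section{Setting and main results}\label{sec:main}

Fix $T>0$, and let $\T^3=\R^3/\mathbb Z^3$ and $X=\T^3\times\R^3$. We write
\[
\cT=\partial_t+v\cdot\nabla_x,\qquad z=v-v_*,\qquad g_*=g(v_*),\qquad \jv^2=1+|v|^2,
\]
and $B_L=\{|v|<L\}$. Derivatives without a subscript act on $v$, and convolution with $\kappa_\ep$ acts on $x$. Let $b=\div a=-2|z|^\gamma z$ and $c=\div b$. Thus $c=-2(\gamma+3)|z|^\gamma$ if $\gamma>-3$, and $c=-8\pi\delta_0$ if $\gamma=-3$. We denote by $\bar a_g,\bar b_g,\bar c_g$ the convolutions in $v$ of $a,b,c$ with $g$. The operator $Q(g,\cdot)$ and its adjoint are
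\begin{align*}
Q(g,f)&=\div(\bar a_g\nabla f-\bar b_gf)=\bar a_g:D^2f-\bar c_gf,\\
Q^*(g,\psi)&=\bar a_g:D^2\psi+2\bar b_g\cdot\nabla\psi .
\end{align*}
The entropy is $H(f)=\int_Xf\log f$. Our assumptions are as follows.
\begin{description}
\item[H1] $\gamma\in[-3,0)$.
\item[H2] Each $\kappa_\ep$ is an even probability density on $\T^3$, bounded above and below by positive constants that may depend on $\ep$. With $|x|$ the distance to the origin,
\[
\sigma_\ep:=\int_{\T^3}|x|^2\kappa_\ep(x)\dd x\to0\qquad\text{as }\ep\searrow0 .
\]
\item[H3] $f_{0,\ep}$ and $f_0$ are probability densities on $X$ with finite energy and entropy. Moreover, $\jv^2(f_{0,\ep}-f_0)\to0$ in $L^1(X)$ and $H(f_{0,\ep})\to H(f_0)$.
\end{description}
Assumption \textbf{H1} is the range of the large-data theory for \eqref{eq:L}. Assumption \textbf{H2} requires no smoothness and no scaling form. The model example is the periodization of $C\ep^{-3}e^{-\langle x/\ep\rangle}$, for which $\sigma_\ep$ is of order $\ep^2$. Assumption \textbf{H3} allows $f_{0,\ep}=f_0$.

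The components of $R=z\times(\nabla_v-\nabla_{v_*})$ are smooth divergence-free vector fields on $\R^6$. For nonnegative $f,g\in L^1(\R^3)$, set
\begin{equation}\label{eq:dual}
\cD(f,g)=\sup_{\Xi\in C_c^\infty(\R^6;\R^3)}\ -\int_{\R^6}fg_*\big(2R\cdot\Xi+|z|^{-\gamma}|\Xi|^2\big).
\end{equation}
This is symmetric in $f,g$, and it is convex, one-homogeneous and weakly lower semicontinuous as a function of $fg_*$. If it is finite, the Riesz theorem shows that $R(fg_*)\in L^1_{\rm loc}$ and
\begin{equation}\label{eq:d}
\cD(f,g)=\int_{\R^3}d\dd v,\qquad d(v):=\int_{\R^3}|z|^\gamma\frac{|R(fg_*)|^2}{fg_*}\dd v_* .
\end{equation}
The nonlocal and local entropy dissipations are
\begin{align*}
D_\ep(f)&=\frac12\int_{\T^3\times\T^3}\kappa_\ep(x-y)\,\cD\big(f(x,\cdot),f(y,\cdot)\big)\dd x\dd y,\\
D_0(f)&=\frac12\int_{\T^3}\cD\big(f(x,\cdot),f(x,\cdot)\big)\dd x .
\end{align*}
By Jensen's inequality,
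\begin{equation}\label{eq:jensen}
\int_{\T^3}\cD(f,\kappa_\ep*f)\dd x\le2D_\ep(f).
\end{equation}

For $\ep\ge0$, we call a nonnegative, weakly continuous $f:[0,T]\to L^1(X)$ \emph{$\ep$-admissible} if it conserves mass and momentum and, for all $t$,
\begin{equation}\label{eq:bal}
\int_X|v|^2f(t)\le\int_X|v|^2f(0),\qquad H(f(t))+\int_0^tD_\ep(f)\le H(f(0)).
\end{equation}
An \emph{H-solution} of \eqref{eq:NL} is an $\ep$-admissible $f$ with $f(0)=f_{0,\ep}$ such that, in distributions,
\begin{equation}\label{eq:weak}
\cT f=\div J,\qquad J=\bar a_g\nabla f-\bar b_gf,\qquad g=\kappa_\ep*f .
\end{equation}
We shall see that admissibility makes $\nabla f$ and $J$ locally integrable.

Let $\cB$ be the set of concave nondecreasing $\beta\in C^2([0,\infty))$ that vanish at $0$ and are eventually constant. For $\beta\in\cB$, $t\in[0,T]$ and $0\le\psi\in C_c^\infty([0,T]\times X)$, consider the relation
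\begin{equation}\label{eq:ren}
\begin{aligned}
\Big[\int_X\beta(f)\psi\Big]_0^t\ge{}&\int_0^t\!\!\int_X\Big\{\beta(f)\big(\cT\psi+Q^*(g,\psi)\big)+\bar c_g\big(\beta(f)-f\beta'(f)\big)\psi\Big\}\\
&+\int_0^t\!\!\int_X|\beta''(f)|\,\bar a_g\nabla f\cdot\nabla f\,\psi .
\end{aligned}
\end{equation}
Following \cite{V96,AV}, a \emph{renormalized solution with defect measure} of \eqref{eq:L} is a $0$-admissible $f$ with $f(0)=f_0$ satisfying \eqref{eq:ren} with $g=f$, for all $\beta,t,\psi$. The last term makes sense because $f(t,x,\cdot)\in W^{1,1}_{\rm loc}$ for a.e.\ $(t,x)$, by Lemma~\ref{lem:D}. By monotone approximation, the inequality extends to bounded concave functions such as $\beta(s)=s/(1+s)$.

We first state the result for fixed $\ep$, and then the two convergence results.

\begin{theorem}\label{thm1}
Assume \textbf{H1}--\textbf{H3} and fix $\ep>0$. Then \eqref{eq:NL} has an H-solution. Every H-solution $f$ satisfies \eqref{eq:ren} with $g=\kappa_\ep*f$, and with equality.
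\end{theorem}

\begin{theorem}\label{thm2}
Assume \textbf{H1}--\textbf{H3}, and let $f_\ep$ be any H-solutions of \eqref{eq:NL}. Every sequence $\ep\searrow0$ has a subsequence along which
\begin{align*}
\jv^sf_\ep&\to\jv^sf&&\text{in }L^1((0,T)\times X),\quad\text{for all }s<2,\\
f_\ep(t)&\rightharpoonup f(t)&&\text{in }L^1(X),\quad\text{for all }t\in[0,T],
\end{align*}
where $f$ is a renormalized solution with defect measure of \eqref{eq:L}.
\end{theorem}

\begin{theorem}\label{thm3}
Assume \textbf{H1}--\textbf{H3}. Let $F\in C^1([0,T]\times X)$ be a nonnegative solution of \eqref{eq:L}, with $D_v^2F$ and $D_x^2F$ continuous and
\begin{equation}\label{eq:F}
F+|\nabla_vF|+|D_v^2F|+|D_x^2F|\le C_F\jv^{-10}.
\end{equation}
Then every H-solution of \eqref{eq:NL} satisfies
\[
\sup_{t\in[0,T]}\big\|\jv^2(f_\ep-F)(t)\big\|_{L^1(X)}\le C\Big(\sigma_\ep+\big\|\jv^2(f_{0,\ep}-f_0)\big\|_{L^1(X)}^{1/2}\Big),
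\]
where $C$ depends only on $\gamma$, $T$, $C_F$ and a bound on the initial energies.
\end{theorem}

Condition \eqref{eq:F} holds for the solutions of \cite{HST,SG} with smooth and rapidly decaying data. No lower bound on $F$ is needed.

\section{Preliminaries}\label{sec:prelim}

Let $s_0=\max\{\gamma+2,0\}<2$. On the unit ball, $|a|+|b|+|c|$ is a finite measure $\mu$, and outside it is at most $C|z|^{s_0}$. Hence
\begin{equation}\label{eq:coef}
|\bar a_u|+|\bar b_u|+|\bar c_u|\le C\jv^{s_0}\int_{\R^3}\langle v_*\rangle^{s_0}|u_*|\dd v_*+\mu*|u| .
\end{equation}
The energy controls the negative part of the entropy. So \eqref{eq:bal} and \textbf{H3} give, for H-solutions,
\begin{equation}\label{eq:unif}
\sup_{t\le T}\int_Xf_\ep\big(\jv^2+|\log f_\ep|\big)+\int_0^TD_\ep(f_\ep)\le M_0,
\end{equation}
with $M_0$ independent of small $\ep$.

The first lemma extracts pointwise information from the dissipation. For $M\ge1$, let
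\[
\cG_M=\Big\{g\ge0:\ \int_{\R^3}g\ge\frac1M,\quad\int_{\R^3}g\big(\jv^2+\log^+g\big)\le M\Big\}.
\]

\begin{lemma}\label{lem:D}
Let $g\in\cG_M$ and $0\le f\in L^1(\R^3)$ satisfy $\cD(f,g)<\infty$, and let $d$ be as in \eqref{eq:d}. Then $f\in W^{1,1}_{\rm loc}$ and $\sqrt f\in H^1_{\rm loc}$. For every $L$ there is $C=C(\gamma,M,L)$ such that
\begin{equation}\label{eq:ell}
\bar a_g\ge C^{-1}I,\qquad|\nabla f|^2\le Cf(d+f)\qquad\text{a.e.\ in }B_L .
\end{equation}
Moreover, at a.e.\ $v$ the flux $J=\bar a_g\nabla f-\bar b_gf$ satisfies
\begin{equation}\label{eq:flux}
|J\cdot\xi|^2\le d\,f\,\bar a_g\xi\cdot\xi\qquad\text{for all }\xi\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
By the energy and entropy bounds, there are $L_0,\delta>0$ depending only on $M$ such that $g$ has mass at least $1/(2M)$ in $B_{L_0}\setminus S$, for every slab $S$ of width $2\delta$. Let $\Pi=|z|^2I-z\otimes z$. For orthogonal unit vectors $\xi,e$ we have $\Pi\xi\cdot\xi=|z\times\xi|^2\ge(z\cdot e)^2$. Therefore
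\begin{equation}\label{eq:slab}
\int_{B_{L_0}}g_*\Pi\dd v_*\ge\frac{\delta^2}{2M}I .
\end{equation}
As $|z|^\gamma\ge(L+L_0)^\gamma$ on $B_L\times B_{L_0}$, the first bound in \eqref{eq:ell} follows.

Let $\zeta(v,v_*)$ be smooth, with bounded support in $v_*$ when $v$ is bounded. Since $(z\times\xi)\times z=\Pi\xi$, we have, as distributions in $v$,
\begin{equation}\label{eq:zeta}
\int\zeta\,R(fg_*)\times z\dd v_*=\Big(\int\zeta g_*\Pi\dd v_*\Big)\nabla f+f\int g_*\div_{v_*}(\zeta\Pi)\dd v_* .
\end{equation}
First take for $\zeta$ a nonnegative cutoff in $v_*$, equal to one on $B_{L_0}$. The matrix multiplying $\nabla f$ is smooth, and is invertible by \eqref{eq:slab}. By the Cauchy--Schwarz inequality, the left-hand side is at most $C\sqrt{df}$ on $B_L$. This proves the second bound in \eqref{eq:ell} and the regularity of $f$.

Next take $\zeta=|z|^\gamma\zeta_k(|z|)$, where $0\le\zeta_k\in C_c^\infty(0,\infty)$ and $\zeta_k\uparrow1$. Because $\Pi z=0$, the right-hand side of \eqref{eq:zeta} equals
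\[
\big((\zeta_ka)*g\big)\nabla f-\big((\zeta_kb)*g\big)f,
\]
which tends to $J$ a.e. The scalar product of the left-hand side with $\xi$ is $\int\zeta_k|z|^\gamma R(fg_*)\cdot(z\times\xi)\dd v_*$. The Cauchy--Schwarz inequality now gives \eqref{eq:flux}.
\end{proof}

The second tool is a standard form of velocity averaging.

\begin{lemma}\label{lem:av}
Let $(h_n)$ be bounded in $L^\infty((0,T)\times X)$, and let
\[
\cT h_n=\sum_{|\alpha|\le2}\partial_v^\alpha S_{n,\alpha},
\]
with $(S_{n,\alpha})$ bounded in $L^1_{\rm loc}$. Then, for every $\varphi\in C_c^\infty(\R^3)$, the sequence $\int h_n\varphi\dd v$ is relatively compact in $L^1((0,T)\times\T^3)$.
\end{lemma}

\begin{proof}
By \cite{DLM}, if $1<p\le2$ and $\cT h=(1-\Delta_{t,x})^{1/4}(1-\Delta_v)^2S$ with $h,S$ bounded in $L^p(\R^7)$, then $\int h\varphi\dd v$ is bounded in a Besov space of positive order. The Bessel kernels belong to $L^p$ for $p$ close to $1$. Hence this result applies to $h_n$ multiplied by any smooth cutoff.
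\end{proof}

\section{The nonlocal problem}\label{sec:NL}

Here we prove Theorem~\ref{thm1}. The parameter $\ep$ is fixed, and constants may depend on it. All pointwise estimates are meant for $v$ in a fixed ball, on whose radius the constants may also depend.

\subsection{Uniform estimates}\label{ss:est}
Let $f$ be $\ep$-admissible with $f(0)=f_{0,\ep}$. Let $g=\kappa_\ep*f$, and define $d=d(t,x,v)$ by \eqref{eq:d}. It is integrable by \eqref{eq:jensen}. We introduce three functions of $(t,v)$ only:
\[
G=\int_{\T^3}f\dd x,\qquad A=a*G,\qquad U=1+|\cdot|^{-2}*G .
\]
By \textbf{H2},
\[
C^{-1}G\le g\le CG,\qquad C^{-1}A\le\bar a_g\le CA .
\]
Thus $G(t,\cdot)$ and $g(t,x,\cdot)$ belong to one class $\cG_M$. Convexity and the lower bound on $\kappa_\ep$ give $\cD(G,G)\le CD_\ep(f)$. By Lemma~\ref{lem:D}, $\sqrt G\in L^2(0,T;H^1_{\rm loc})$.

Hardy's inequality $\int|v-v_*|^{-2}u_*^2\dd v_*\le4\int|\nabla u|^2$, applied to a cutoff of $\sqrt G$, bounds $U$ in $L^1(0,T;L^\infty(B_L))$. Also $U\in L^\infty(0,T;L^{5/4}(B_L))$, because $|\cdot|^{-2}\in L^{5/4}_{\rm loc}$. Consequently
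\begin{equation}\label{eq:U}
U\in L^1(0,T;L^\infty(B_L))\cap L^{9/4}((0,T)\times B_L)\qquad\text{for all }L .
\end{equation}
From $|z|^{\gamma+2}\le|z|^{-1}+|z|^2$ and $|z|^{\gamma+1}\le|z|^{-2}+|z|^2$ we get
\begin{equation}\label{eq:AU}
|A|\le CU^{1/2},\qquad|\bar b_g|\le CU .
\end{equation}
Together with \eqref{eq:ell} and \eqref{eq:flux}, this shows that $\nabla f$ and $J$ are integrable on $(0,T)\times\T^3\times B_L$. Finally, the identity $\bar a_g\nabla f\cdot\nabla f=J\cdot\nabla f+f\,\bar b_g\cdot\nabla f$ yields
\begin{equation}\label{eq:Agrad}
|\nabla f|+(A\nabla f\cdot\nabla f)^{1/2}\le C\big(\sqrt{df}+Uf\big).
\end{equation}

Let $\theta=Ce^{-1/(1-|v|^2)}\mathbf 1_{B_1}$ have unit mass, and let $\theta_\eta=\eta^{-3}\theta(\cdot/\eta)$. For $\eta<1/4$, a subscript $\eta$ on $f$, $J$ or $d$ denotes convolution with $\theta_{\sqrt\eta}(x)\theta_\eta(v)$. We also set
\[
i_\eta(t,v)=\int_{|v-v_*|<3\eta}|\nabla\sqrt G(t,v_*)|^2\dd v_* .
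\]
The next estimate is the key to the chain rule.

\begin{lemma}\label{lem:key}
For all $K,L$ there is $C$, independent of $\eta$, such that
\[
|\nabla f_\eta\cdot J_\eta|\le C\big(d_\eta+U^{9/4}+\eta^{-3}i_\eta\big)\qquad\text{a.e.\ on }\{f_\eta\le K,\ |v|\le L\}.
\]
\end{lemma}

\begin{proof}
Fix a point $(t,x,v)$ of this set, and let $\xi=\nabla f_\eta(t,x,v)$. Below, $v'$ ranges over the ball $|v'-v|\le\eta$, and functions without argument are evaluated at $(t,x,v)$. By \eqref{eq:flux},
\[
|\xi\cdot J_\eta|^2\le C\,d_\eta f_\eta\sup_{v'}A(v')\xi\cdot\xi .
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
A(v')\xi\cdot\xi\le C\big(d_\eta+U^{9/4}+\eta^{-3}i_\eta\big).
\end{equation}

We start with two rough bounds. Since $|\nabla\theta|\le C\theta^{35/36}$ and $f(t)$ has unit mass, H\"older's inequality gives $|\xi|\le C\eta^{-1}f_\eta^{35/36}(\eta^{-9/2})^{1/36}$. That is,
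\begin{equation}\label{eq:rough}
|\xi|^2\le C\eta^{-9/4}.
\end{equation}
Secondly,
\begin{equation}\label{eq:sup}
U(v')\le C(U+i_\eta).
\end{equation}
Indeed, $|v'-v_*|$ and $|z|$ are comparable when $|z|>2\eta$. By Hardy's inequality with a cutoff at scale $\eta$, the region $|z|\le2\eta$ contributes to $U(v')$ at most
\[
Ci_\eta+C\eta^{-2}\int_{|z|<3\eta}G_*\dd v_*\le C(i_\eta+U).
\]

Suppose that $i_\eta>1$. Then \eqref{eq:AU}, \eqref{eq:rough}, \eqref{eq:sup} and Young's inequality give
\[
A(v')\xi\cdot\xi\le C\eta^{-9/4}(U+i_\eta)^{1/2}\le C(U^2+\eta^{-3}i_\eta).
\]
As $U\ge1$, this implies \eqref{eq:goal}.

Suppose now that $i_\eta\le1$, so that $U(v')\le CU$. We split the integral
\[
A(v')\xi\cdot\xi=\int G_*|v'-v_*|^\gamma|(v'-v_*)\times\xi|^2\dd v_* .
\]
For $|z|\le2\eta$ we use $|v'-v_*|^{\gamma+2}\le3\eta|v'-v_*|^{-2}$. For $|z|>2\eta$ we use $|(v'-v_*)\times\xi|\le|z\times\xi|+\eta|\xi|$ and $\eta^2|z|^\gamma\le\eta(1+|z|^{-2})$. We obtain
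\begin{equation}\label{eq:split}
A(v')\xi\cdot\xi\le CN^2+C\eta U|\xi|^2,\qquad N^2:=\int_{|z|>2\eta}G_*|z|^\gamma|z\times\xi|^2\dd v_* .
\end{equation}
The field $u\mapsto\theta_\eta(u)u$ is curl-free, so rotations commute with the mollification:
\[
z\times\xi=\int_X\theta_{\sqrt\eta}(x-y)\theta_\eta(v-v')\,(v'-v_*)\times\nabla f(t,y,v')\dd y\dd v' .
\]
Apply Minkowski's inequality in $L^2(G_*\dd v_*)$, using $|z|^\gamma\le C|v'-v_*|^\gamma$ for $|z|>2\eta$. This bounds $N$ by a constant times the mollification of $(A\nabla f\cdot\nabla f)^{1/2}$. By \eqref{eq:Agrad},
\[
N+|\xi|\le C\big(\sqrt{d_\eta f_\eta}+Uf_\eta\big)\le C\big(\sqrt{d_\eta}+U\big).
\]
It remains to treat the last term in \eqref{eq:split}. If $\eta U\le1$, it is at most $C|\xi|^2$. Otherwise \eqref{eq:rough} bounds it by $C\eta^{-5/4}U\le CU^{9/4}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Passage to the limit as $\eta\searrow0$}
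We prove the chain rule in a form that will also serve in Section~\ref{sec:rate}. The equality in \eqref{eq:ren} is the case $F=0$, $w=1$, $\Lambda=\beta$.

\begin{proposition}\label{prop:chain}
Let $f$ be an H-solution and $g=\kappa_\ep*f$. Let $F\in C^1([0,T]\times X)$ have $D_v^2F$ continuous, and let $w=w(v)$ be smooth and positive. Let $\Lambda\in C^2(\R)$ be convex or concave, and constant near $+\infty$. Set
\[
h=\frac{f-F}w,\qquad\Theta(h)=h\Lambda'(h)-\Lambda(h).
\]
Then, for all $t\in[0,T]$ and $0\le\psi\in C_c^\infty([0,T]\times X)$,
\begin{equation}\label{eq:chain}
\begin{aligned}
\Big[\int_X\psi w\Lambda(h)\Big]_0^t=\int_0^t\!\!\int_X\Big\{&w\Lambda(h)\big(\cT\psi+Q^*(g,\psi)\big)+\psi\Lambda'(h)\big(Q(g,F)-\cT F\big)\\
&+\psi\Theta(h)Q(g,w)-\psi w\Lambda''(h)\,\bar a_g\nabla h\cdot\nabla h\Big\}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi(t,x,v,s)=\psi w\Lambda((s-F)/w)$ for $s\ge0$. There are $K,L$ such that $\Phi=0$ for $|v|\ge L$ and $\Phi_s=0$ for $s\ge K$. Mollifying \eqref{eq:weak} gives $\cT f_\eta=\div J_\eta+r_\eta$, where
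\[
r_\eta=\int_X(v-v')\cdot(\nabla\theta_{\sqrt\eta})(x-y)\,\theta_\eta(v-v')f(t,y,v')\dd y\dd v' .
\]
In particular, $\|r_\eta(t)\|_{L^1(X)}\le C\sqrt\eta$. The function $f_\eta$ is smooth in $(x,v)$ and absolutely continuous in $t$. Hence
\[
\Big[\int_X\Phi(f_\eta)\Big]_0^t=\int_0^t\!\!\int_X\Big\{\cT\Phi+\Phi_sr_\eta-J_\eta\cdot\nabla_v\Phi_s-\Phi_{ss}\,\nabla f_\eta\cdot J_\eta\Big\},
\]
where the partial derivatives of $\Phi$ are evaluated at $s=f_\eta$. They are all bounded and continuous.

As $\eta\searrow0$, the functions $f_\eta,\nabla f_\eta,J_\eta$ converge in $L^1((0,T)\times\T^3\times B_L)$, and $f_\eta(t)\to f(t)$ in $L^1(X)$ for each $t$. The bound in Lemma~\ref{lem:key} is equi-integrable, by \eqref{eq:U} and because $d_\eta$ and $\eta^{-3}i_\eta$ are, up to a constant, mollifications of integrable functions. Vitali's theorem gives
\begin{equation}\label{eq:chain0}
\Big[\int_X\psi w\Lambda(h)\Big]_0^t=\int_0^t\!\!\int_X\Big\{w\Lambda(h)\cT\psi-\psi\Lambda'(h)\cT F-J\cdot\nabla\big(\psi\Lambda'(h)\big)\Big\}.
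\end{equation}

For a.e.\ $(t,x)$, the fields $\bar a_g$ and $\bar b_g$ are locally bounded in $v$ by \eqref{eq:U}--\eqref{eq:AU}, and their divergences are locally integrable. The functions $\Lambda(h),\Lambda'(h),\Theta(h)$ belong to $W^{1,1}_{\rm loc}\cap L^\infty_{\rm loc}$. We may thus integrate by parts in $v$. With $J_u=\bar a_g\nabla u-\bar b_gu$, we have
\begin{gather*}
J=J_F+hJ_w+w\,\bar a_g\nabla h,\qquad h\nabla\big(\psi\Lambda'(h)\big)=\nabla\big(\psi\Theta(h)\big)+\Lambda(h)\nabla\psi,\\
\div(w\,\bar a_g\nabla\psi)-J_w\cdot\nabla\psi=wQ^*(g,\psi).
\end{gather*}
These identities turn \eqref{eq:chain0} into \eqref{eq:chain}. All terms of \eqref{eq:chain} but the last are integrable by \eqref{eq:coef}. The last one has a sign, so it is integrable too.
\end{proof}

\subsection{Existence of H-solutions}
We use the usual regularization scheme (compare \cite{V98,DH}). Replace the weight $|z|^\gamma$ by
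\[
\omega_n(z)=(|z|^2+n^{-2})^{\gamma/2}(1+|z|^2/n^2)^{-1}\uparrow|z|^\gamma,
\]
and add $n^{-1}\Delta_vf$ to the right-hand side of \eqref{eq:NL}. Replace $\kappa_\ep$ by even mollifications, which have the same bounds and converge a.e. Replace $f_{0,\ep}$ by positive Schwartz densities converging in $L^1$, in energy and in entropy.

The resulting problem is the forward equation of a McKean--Vlasov diffusion with smooth and globally Lipschitz coefficients. It has a global solution $f_n$ by the contraction argument of \cite{Szn}, and $f_n(t)$ is a Schwartz function by the linear theory. Mass and momentum are conserved, and the energy increases by $6t/n$. The entropy inequality holds with the corresponding dissipation $D^n$.

The gradient bound in Lemma~\ref{lem:D} only uses a positive lower bound for the weight on bounded sets, and $\omega_n\ge\omega_1$. As in Section~\ref{ss:est}, the functions $U_n$ are therefore bounded in $L^1(0,T;L^\infty(B_L))$. The fluxes satisfy
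\[
\int_{\T^3\times B_L}|J_n|\le C(D^n)^{1/2}\|U_n\|_{L^\infty(B_L)}^{1/4},
\]
and the right-hand side is bounded in $L^{4/3}(0,T)$. By the theorems of Dunford--Pettis and Arzel\`a--Ascoli, a subsequence satisfies $f_n(t)\rightharpoonup f(t)$ in $L^1(X)$ for all $t$, with $f$ weakly continuous. Then $f_n(t)\otimes f_n(t)\rightharpoonup f(t)\otimes f(t)$ in $L^1(X^2)$. Using \eqref{eq:dual} with fields $\Xi$ that also depend on $(x,y)$, we get $D_\ep(f(t))\le\liminf_nD^n(t)$. Hence $f$ is $\ep$-admissible.

To pass to the limit in the equation, split the weight with a smooth radial cutoff between $|z|=\delta$ and $|z|=2\delta$. The inner part of the flux has norm in $L^1((0,T)\times\T^3\times B_L)$ at most
\[
C\int_0^T(D^n)^{1/2}\big(\delta\|U_n\|_{L^\infty(B_L)}\big)^{1/2}\le C\sqrt\delta,
\]
and the same bound holds for $f$. In the outer part we move all derivatives onto the test function. This gives the integral of $f_n\otimes f_n$ against functions that are compactly supported in $v$, converge a.e., and are bounded by $C_\delta\langle v_*\rangle^{s_0}$. It converges because $s_0<2$. Letting $\delta\to0$ gives \eqref{eq:weak}, and Theorem~\ref{thm1} is proved.

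\section{The nonlocal-to-local asymptotics}\label{sec:limit}

We turn to Theorem~\ref{thm2}. From now on, constants are independent of $\ep$. Let $g_\ep=\kappa_\ep*f_\ep$, and let $\bar a_\ep,\bar b_\ep,\bar c_\ep$ be the associated coefficients. By \eqref{eq:coef} and \eqref{eq:unif}, they are bounded in $L^\infty(0,T;L^1(\T^3\times B_L))$ for every $L$.

\subsection{Compactness in time}
Let $\varphi\in C_c^\infty(X)$ with $0\le\varphi\le1$, and let $\delta>0$. By \eqref{eq:unif}, we can choose $\beta\in\cB$ with $\beta(s)\le s$, and $\chi\in C_c^\infty(\R^3)$ with $\varphi\le\chi\le1$, so that
\[
0\le\int_X\big(f_\ep(t)-\chi\beta(f_\ep(t))\big)\le\delta\qquad\text{for all }t,\ep .
\]
Use the equality in \eqref{eq:ren} between two times $t_1<t_2$, first with $\psi=\varphi$ and then with $\psi=\chi-\varphi$. Both increments of $\int_X\beta(f_\ep)\psi$ are at least $-C(t_2-t_1)$. By conservation of mass, their sum is at most $\delta$. It follows that
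\[
\Big|\int_X\big(f_\ep(t_2)-f_\ep(t_1)\big)\varphi\Big|\le C_{\delta,\varphi}(t_2-t_1)+2\delta .
\]
Along a subsequence, then, $f_\ep(t)\rightharpoonup f(t)$ in $L^1(X)$ for all $t$. The limit is weakly continuous, and $f(0)=f_0$.

\subsection{Strong convergence}
For $\beta\in\cB$, Theorem~\ref{thm1} shows that $|\beta''(f_\ep)|\bar a_\ep\nabla f_\ep\cdot\nabla f_\ep$ is bounded in $L^1((0,T)\times\T^3\times B_L)$. Hence Lemma~\ref{lem:av} applies to $\beta(f_\ep)$. By \eqref{eq:unif}, we can choose $\beta$ so that $f_\ep-\beta(f_\ep)$ is uniformly small in $L^1$, and large velocities carry uniformly small mass. We deduce that
\begin{equation}\label{eq:aver}
\int_{\R^3}f_\ep\varphi\dd v\to\int_{\R^3}f\varphi\dd v\qquad\text{in }L^1((0,T)\times\T^3),
\end{equation}
for $\varphi\in C_c^\infty(\R^3)$ and for $\varphi=1$. In particular, the densities $\rho_\ep=\int f_\ep\dd v$ and $\kappa_\ep*\rho_\ep$ have the same strong limit.

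Let $E_{\ep,M}=\{(t,x):g_\ep(t,x,\cdot)\in\cG_M\}$. By \eqref{eq:unif} and the inequalities of Jensen and Chebyshev, its complement is covered by $\{\kappa_\ep*\rho_\ep<1/M\}$ and a set of measure at most $C/M$. Therefore
\[
\tau(M):=\limsup_{\ep\to0}\int_{E_{\ep,M}^c}\rho_\ep\to0\qquad\text{as }M\to\infty .
\]
On $E_{\ep,M}\times B_{L+1}$, the gradients $\nabla f_\ep$ are bounded in $L^1$, by \eqref{eq:ell} and \eqref{eq:jensen}. Thus
\[
\limsup_{\ep\to0}\|f_\ep-\theta_\eta*_vf_\ep\|_{L^1((0,T)\times\T^3\times B_L)}\le C_{M,L}\,\eta+2\tau(M).
\]
For fixed $\eta$, \eqref{eq:aver} and dominated convergence in $v$ give $\theta_\eta*_vf_\ep\to\theta_\eta*_vf$ in the same space. Let $\eta\to0$ and then $M\to\infty$. With the energy bound, we conclude that
\begin{equation}\label{eq:strong}
\jv^sf_\ep\to\jv^sf\quad\text{and}\quad\jv^sg_\ep\to\jv^sf\qquad\text{in }L^1((0,T)\times X)
\end{equation}
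for all $s<2$. After a further extraction, these convergences hold with $s=s_0$ in $L^1(\R^3)$, for a.e.\ $(t,x)$.

\subsection{Identification of the limit}
The lower semicontinuity of $\cD$, Fatou's lemma and \eqref{eq:jensen} give
\[
\int_0^tD_0(f)\le\liminf_{\ep\to0}\frac12\int_0^t\!\!\int_{\T^3}\cD(f_\ep,g_\ep)\le\liminf_{\ep\to0}\int_0^tD_\ep(f_\ep).
\]
Mass and momentum pass to the limit, while energy and entropy are lower semicontinuous. By \textbf{H3}, $f$ is $0$-admissible.

We now let $\ep\to0$ in \eqref{eq:ren}. The term at time $0$ converges by \textbf{H3}. At time $t$, concavity gives
\[
\int_X\beta(f(t))\psi\ge\limsup_{\ep\to0}\int_X\beta(f_\ep(t))\psi .
\]
By \eqref{eq:coef} and \eqref{eq:strong}, the coefficients converge to $\bar a_f,\bar b_f,\bar c_f$ in $L^1((0,T)\times\T^3\times B_L)$. The functions $\beta(s)$ and $\beta(s)-s\beta'(s)$ are bounded and continuous. So the first integral on the right-hand side converges.

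For the second, let $\Gamma(s)=\int_0^s|\beta''|^{1/2}$. For a.e.\ $(t,x)$ and all $Y\in C_c^\infty(\R^3;\R^3)$,
\[
\int_{\R^3}\psi\,\bar a_\ep\nabla\Gamma(f_\ep)\cdot\nabla\Gamma(f_\ep)\ge-\int_{\R^3}\Big(2\Gamma(f_\ep)\div(\psi\bar a_\ep Y)+\psi\,\bar a_\ep Y\cdot Y\Big).
\]
The right-hand side converges to the same expression for $f$. For a.e.\ $(t,x)$, either $f(t,x,\cdot)=0$ or Lemma~\ref{lem:D} applies with $g=f$. In both cases $\sqrt f$ and $\Gamma(f)$ belong to $H^1_{\rm loc}(\R^3)$, and $\bar a_f,\bar b_f$ are locally bounded by Hardy's inequality. We integrate back by parts and let $Y\to\nabla\Gamma(f)$ in $L^2_{\rm loc}$, obtaining
\[
\liminf_{\ep\to0}\int_{\R^3}\psi\,\bar a_\ep\nabla\Gamma(f_\ep)\cdot\nabla\Gamma(f_\ep)\ge\int_{\R^3}\psi\,\bar a_f\nabla\Gamma(f)\cdot\nabla\Gamma(f).
\]
Fatou's lemma in $(t,x)$ yields \eqref{eq:ren} with $g=f$. Theorem~\ref{thm2} is proved.

\section{The rate of convergence}\label{sec:rate}

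\subsection{Proof of Theorem~\ref{thm3}}
We drop the index $\ep$ and set
\[
m=\jv^2,\qquad w=\jv^{-10},\qquad h=\frac{f-F}w\ge-C_F,\qquad u=\kappa*f-F .
\]
Fix a convex $\Psi\in C^2(\R)$ that equals $h^2/2$ for $h\le1$ and is affine, with slope $\ell>0$, for $h\ge2$. Then $\Lambda(h)=\Psi(h)-\ell h$ is allowed in Proposition~\ref{prop:chain}, and $\Theta=h\Psi'-\Psi$. With $p=\min\{|h|,1\}$, we have for $h\ge-C_F$
\begin{equation}\label{eq:Psi}
|\Psi'|+|\Lambda|+|\Theta|\le Cp,\qquad|\Theta|+p^2+(|h|-p)\le C\Psi,\qquad\Psi\le C|h| .
\end{equation}
The functional $\cE(t)=\int_Xmw\Psi(h(t))$ is therefore bounded, and
\begin{equation}\label{eq:equiv}
C^{-1}\cE\le\|m(f-F)\|_{L^1(X)}\le C(\cE^{1/2}+\cE)\le C\cE^{1/2}.
\end{equation}

Apply \eqref{eq:chain} with $\psi=m\chi(v/k)$, where $\chi$ is a cutoff. Drop the last term, which is nonpositive. We may let $k\to\infty$, by \eqref{eq:coef} and because $m^2w$ is integrable. Now $\cE=\int_Xmw\Lambda(h)+\ell\int_Xm(f-F)$. The last integral never exceeds its initial value, by \eqref{eq:bal} and since $F$ conserves mass and energy. Writing $g=F+u$, we obtain
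\begin{equation}\label{eq:E}
\cE(t)-\cE(0)\le\int_0^t(I_1+I_2+I_3),
\end{equation}
where
\begin{align*}
I_1&=\int_X\big\{m\Theta\,Q(F,w)+w\Psi\,Q^*(F,m)\big\},\\
I_2&=\int_X\big\{m\Psi'Q(u,F)+m\Theta\,Q(u,w)+w\Lambda\,Q^*(u,m)\big\},\\
I_3&=-\ell\int_X\big\{mQ(u,F)+(f-F)Q^*(F,m)\big\}.
\end{align*}

If $|\phi|\le w$, then $|\bar a_\phi|\le C\jv^2$, $|\bar b_\phi|\le C\jv$ and $|\bar c_\phi|\le C$. Hence
\begin{equation}\label{eq:smooth}
|Q(\phi,w)|\le Cw,\qquad|Q^*(\phi,m)|\le Cm .
\end{equation}
This gives $I_1\le C\cE$. Since $\kappa$ is even, Taylor's formula and \eqref{eq:F} also give
\begin{equation}\label{eq:taylor}
|\kappa*F-F|\le C\sigma w .
\end{equation}

To estimate $I_2$, we deduce from \eqref{eq:taylor} that $|u|\le w\tilde p+\tilde r$, where
\[
\tilde p=\kappa*p+C\sigma,\qquad\tilde r=\kappa*\big(w(|h|-p)\big).
\]
By \eqref{eq:Psi} and Jensen's inequality,
\[
\int_Xmw\,(p^2+\tilde p^2)\le C(\cE+\sigma^2),\qquad\int_Xm\tilde r\le C\cE .
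\]
Moreover, \eqref{eq:coef}, \eqref{eq:F} and \eqref{eq:Psi} imply
\[
|I_2|\le C\int_Xp\,mw\Big(m\int_{\R^3}m_*|u_*|\dd v_*+\mu*|u|\Big).
\]
Using $p\le1$, the contribution of $\tilde r$ is at most $C\int_Xm\tilde r$. For the contribution of $w\tilde p$ we use the inequalities of Cauchy--Schwarz and Young. Since $m^3w$ is integrable and $w\le mw\le1$, this contribution is at most
\[
C\Big(\int_Xmwp^2\Big)^{1/2}\Big(\int_Xmw\tilde p^2\Big)^{1/2}.
\]
Thus $|I_2|\le C(\cE+\sigma^2)$.

The term $I_3$ is linear in the error, and here a cancellation is needed. Consider the form
\[
\Omega(\phi_1,\phi_2)=\int_X\phi_2\,Q^*(\phi_1,m)=4\int_{X\times\R^3}|z|^\gamma\big(|v_*|^2-|v|^2\big)\phi_1(x,v_*)\phi_2(x,v).
\]
It converges absolutely when one argument is $O(w)$ and the other is integrable against $m$. It is antisymmetric, and $\Omega(\kappa*\phi_1,\phi_2)=\Omega(\phi_1,\kappa*\phi_2)$. In particular, $\Omega(F,F)=\Omega(\kappa*F,F)=0$. It follows that
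\begin{align*}
I_3&=-\ell\big(\Omega(u,F)+\Omega(F,f-F)\big)=-\ell\,\Omega(\kappa*f-f,F)\\
&=\ell\,\Omega(\kappa*F-F,f)=\ell\,\Omega(\kappa*F-F,f-F).
\end{align*}
By \eqref{eq:equiv}, \eqref{eq:smooth} and \eqref{eq:taylor}, $|I_3|\le C\sigma\cE^{1/2}$.

Gronwall's lemma in \eqref{eq:E} now gives $\cE(t)\le C(\cE(0)+\sigma^2)$. In view of \eqref{eq:equiv}, Theorem~\ref{thm3} follows.

\subsection{Optimality}
The order in Theorem~\ref{thm3} cannot be improved.

\begin{proposition}\label{prop:sharp}
In the setting of Theorem~\ref{thm3}, let $\kappa_\ep$ be the periodization of $C\ep^{-3}e^{-\langle x/\ep\rangle}$, and suppose that $Q(\Delta_xf_0,f_0)\not\equiv0$. Then
\[
\liminf_{\ep\to0}\ \ep^{-2}\big\|\jv^2(f_\ep-F)\big\|_{L^1((0,T)\times X)}>0 .
\]
\end{proposition}

\begin{proof}
Suppose that this norm is $o(\ep^2)$ along a sequence. Take $\beta\in\cB$ equal to the identity on $[0,C_F+1]$, and $0\le\psi\in C_c^\infty((0,T)\times X)$. For $t=T$ and the pair $(f_\ep,\kappa_\ep*f_\ep)$, the first integral on the right-hand side of \eqref{eq:ren} is nonpositive.

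The functions $\beta(s)$ and $\beta(s)-s\beta'(s)$ are bounded and Lipschitz, and the coefficients of $\kappa_\ep*F$ are locally bounded. By \eqref{eq:coef}, replacing the pair by $(F,\kappa_\ep*F)$ changes that integral by $o(\ep^2)$. Since $F$ solves \eqref{eq:L}, we get
\[
\int_0^T\!\!\int_X\psi\,Q(\kappa_\ep*F-F,F)\le o(\ep^2).
\]
The functions $\ep^{-2}(\kappa_\ep*F-F)$ are $O(w)$ and converge pointwise to a positive multiple of $\Delta_xF$. Hence $Q(\Delta_xF,F)\le0$. This function is continuous and has zero integral in $v$, so it vanishes identically. At $t=0$ this is a contradiction.
\end{proof}

The hypothesis holds, for instance, for smooth positive data $f_0=\varrho(x)\phi(v)$ with $\varrho$ nonconstant and $\phi$ rapidly decaying and not a Maxwellian. In that case $Q(\Delta_xf_0,f_0)=\varrho\,\Delta_x\varrho\,Q(\phi,\phi)$.

\section{Conclusions}\label{sec:con}

On the torus and for $-3\le\gamma<0$, the fuzzy Landau equation approximates the inhomogeneous Landau equation in both regimes where the latter has a Cauchy theory. For large data, all limit points of H-solutions are renormalized solutions with defect measure. While a classical solution satisfying \eqref{eq:F} exists, every H-solution with the same datum stays within a distance of order $\sigma_\ep$ from it, and this order is attained. Both facts rest on the chain rule of Proposition~\ref{prop:chain}.

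The upper and lower bounds on $\kappa_\ep$ enter only through Section~\ref{sec:NL}. For smooth and rapidly decaying solutions of \eqref{eq:NL}, Theorems~\ref{thm2} and~\ref{thm3} therefore hold for arbitrary even probability kernels with $\sigma_\ep\to0$, including compactly supported ones.

\end{document}
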